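# General (4,4) sigma models with torsion as Poisson gauge theories in harmonic superspace

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that every $2D$ $(4,4)$ supersymmetric sigma model with torsion has, near any point of its Riemannian target, an off-shell action in $SU(2)\times SU(2)$ harmonic superspace. No relation between the left and right complex structures is assumed. For a $4n$-dimensional target the action is Ivanov's Poisson gauge action for $n$ superfields $q^{1,1}$, extended by $m\le n$ neutral superfields. Its potentials are obtained from the target geometry by inverting one finite matrix, and its auxiliary fields are eliminated exactly. We determine all admissible values of $m$. The original action, $m=0$, is not general, but it does describe the $SU(3)$ WZNW model near every point outside a $U(2)$ subgroup.

**1. Introduction.** The target of a $2D$ sigma model with $(4,4)$ supersymmetry carries a metric, a closed torsion three-form and two quaternionic structures, left and right [1,2]. In $(1,1)$ superspace the extra supersymmetries close, in general, only on shell. Manifestly supersymmetric actions have long been known in two extreme cases. If the two structures coincide, the target is hyper-Kähler and one uses $SU(2)$ harmonic superspace [3]. If they commute, one uses twisted multiplets [1,4], which live naturally in $SU(2)\times SU(2)$ harmonic superspace [5].

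The models between these extremes include most of the $(4,4)$ group manifolds [6]. The corresponding $(2,2)$ problem was solved, near regular points of the target, in [7]. The $(4,4)$ constructions known to us, such as [4,8–11], cover special classes of targets. The closest to our work is that of Ivanov [12,13]. He extended the dual action of twisted multiplets to a harmonic analog of Poisson gauge theory [14], with potentials subject to nonlinear constraints. He found one family of solutions and checked, to first order in the fields, that its left and right structures do not commute. He left open whether his action is general and whether it contains the $SU(3)$ model. The targets were later reinterpreted as generalized hyper-Kähler manifolds with twistor spaces over $S^2\times S^2$ [15,16], but to our knowledge this has not led to a general off-shell action.

In this letter we construct such an action and answer both questions. Let the target have dimension $4n$, and fix a point $p$. The left and right complex structures form two spheres, $I_+(u)$ and $I_-(v)$. Let $k(u,v)$ be the complex dimension of the subspace of the tangent space at $p$ on which $I_+(u)=I_-(v)$. Our result is the following.

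*The Poisson gauge action with $n$ superfields $q^{1,1}$ and $m\geq0$ neutral superfields $q^{0,0}$ describes the model near $p$, for a suitable choice of potentials, if and only if*
$$
n+m-k(u,v)\ \text{ is even and non-negative for all } u,v. \tag{1}
$$

One always has $k\le 2n$, and $k$ is even or odd according as the two structures induce equal or opposite orientations. Hence *either $m=n$ or $m=n-1$ satisfies (1), for every model and at every point*. Setting $m=0$ gives the exact range of the action of [12].

We use three known tools: the Dirac structures of $(2,2)$ geometry [17,18], the Dirac sigma model Lagrangian [19], and the fact that a Dirac structure induces a Poisson structure on a transversal [20]. The main new steps are to find a suitable transversal over all of $S^2\times S^2$, across the jumps of $k$, and to show that the resulting action is the required sigma model. Sections 3–5 prove that (1) is sufficient, and Section 6 that it is necessary.

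**2. The action and its Dirac structure.** We follow the notation of [5,12]. The analytic superspace has coordinates $x^{\pm\pm},\theta^{1,0\,\underline i},\theta^{0,1\,\underline a}$ and harmonics $u^{\pm1}_i,v^{\pm1}_a$, with $u^{1\,i}u^{-1}_i=v^{1\,a}v^{-1}_a=1$. We write $\partial_1=\partial^{2,0}$, $\partial_2=\partial^{0,2}$ and
$$
D_1=\partial_1+i\theta^{1,0\,\underline i}\theta^{1,0}_{\underline i}\partial_{++},\qquad
D_2=\partial_2+i\theta^{0,1\,\underline a}\theta^{0,1}_{\underline a}\partial_{--}. \tag{2}
$$
Let $y=(u,v)$ denote a point of $Q=\mathbb{CP}^1\times\mathbb{CP}^1$. Harmonic functions of charge $(l,l')$ are smooth sections of ${\cal O}(l,l')$, and $\partial_\alpha$ $(\alpha=1,2)$ are the components of $\bar\partial$. Reality refers to complex conjugation combined with the antipodal map $\tau$ of both spheres.

Take $r=n+m$ real unconstrained analytic superfields $q^M$, of which $n$ have charge $(1,1)$ and $m$ are neutral. They take values in ${\cal N}={\cal O}(1,1)^n\oplus{\cal O}^m$. Add real analytic gauge superfields $a_{\alpha M}$, with charges fixed by charge conservation, and put $S=\int\mu^{-2,-2}{\cal L}$, where
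$$
{\cal L}=a_{1M}(D_2q^M-h_2^M)-a_{2M}(D_1q^M-h_1^M)+\pi^{MN}a_{1M}a_{2N}+h. \tag{3}
$$
The potentials $h$, $h^M_\alpha$ and $\pi^{MN}=-\pi^{NM}$ are holomorphic in $q$ and smooth on $Q$. With $\nabla_\alpha=\partial_\alpha+h_\alpha^M\partial_M$, they must obey
$$
\begin{aligned}
&\nabla_1h_2^M-\nabla_2h_1^M+\pi^{MN}\partial_Nh=0,\\
&\nabla_\alpha\pi^{MN}-\partial_Kh_\alpha^M\,\pi^{KN}+\partial_Kh_\alpha^N\,\pi^{KM}=0,\\
&\pi^{MK}\partial_K\pi^{NL}+\text{cyclic}=0 .
\end{aligned} \tag{4}
$$
For $m=0$ these are the action and constraints of [12], with $a_1=-\omega^{1,-1}$, $a_2=\omega^{-1,1}$, $h_1=h^{3,1}$, $h_2=h^{1,3}$, $h=h^{2,2}$ and $\pi^{MN}=h^{2,2\,[M,N]}$.

To interpret (4), let ${\cal T}$ be the span of the commuting vector fields $\partial_M,\partial_\alpha$, with dual basis $dq^M,e^\alpha$. The usual Cartan calculus holds on ${\cal T}$, with $de^\alpha=0$. The bundle ${\cal T}\oplus{\cal T}^*$ has the pairing $\xi(V')+\xi'(V)$ and the bracket
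$$
[(V,\xi),(V',\xi')]=([V,V'],\ \mathrm{Lie}_V\xi'-i_{V'}d\xi).
$$
A *Dirac structure* is a maximal isotropic subbundle closed under this bracket [17]. Closure means that the totally antisymmetric tensor $\langle[\cdot,\cdot],\cdot\rangle$ vanishes on it.

Every maximal isotropic subbundle $\mathbb L$ complementary to the span of $\partial_M$ and $e^\alpha$ has a unique frame of the form
$$
s^M=(\pi^{MN}\partial_N,\ dq^M-h^M_\alpha e^\alpha),\qquad t_1=(\nabla_1,\ he^2),\qquad t_2=(\nabla_2,\ -he^1). \tag{5}
$$
Direct evaluation shows that $\langle[t_1,t_2],s^M\rangle$, $\langle[t_\alpha,s^M],s^N\rangle$ and $\langle[s^M,s^N],s^L\rangle$ are the three left-hand sides of (4). Thus *the constraints say exactly that $\mathbb L$ is a Dirac structure*.

We shall also need the analog of (3) for an arbitrary Dirac structure, with frame ${\cal E}_I=(\rho_I,f_I)$ and brackets $[{\cal E}_I,{\cal E}_J]=C^K_{IJ}{\cal E}_K$. The fields are the target coordinates $Z$, whose harmonic part is $y$, and two elements $A_\alpha=A_\alpha^I{\cal E}_I=(V_\alpha,\xi_\alpha)$, where $V_\alpha$ has harmonic part $\partial_\alpha$. Following [19], put
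$$
{\cal L}=\xi_1(D_2Z)-\xi_2(D_1Z)-\xi_1(V_2), \tag{6}
$$
$$
E_\alpha=D_\alpha Z-V_\alpha,\qquad F^K=D_1A_2^K-D_2A_1^K+C^K_{IJ}A_1^IA_2^J. \tag{7}
$$
We call a configuration *flat* if $E_\alpha=F=0$. For $A_\alpha=t_\alpha+a_{\alpha M}s^M$, the Lagrangian (6) equals (3), and flatness is its set of field equations. The gauge transformations, with $\sigma^I\rho_I$ having no harmonic part, are
$$
\delta Z=\sigma^I\rho_I,\qquad \delta A_\alpha^K=D_\alpha\sigma^K+C^K_{IJ}A^I_\alpha\sigma^J. \tag{8}
$$
By the Jacobi identity they act linearly and homogeneously on $(E_\alpha,F)$.

To vary (6), regard $\delta$ as a third derivative $D_3$ and $\sigma$ as $A_3$, and use differential forms in these three directions:
$$
{\cal L}=A^If_{I\mu}dZ^\mu-\tfrac12f_I(\rho_J)A^IA^J .
$$
Differentiate, and substitute $dZ=\rho_IA^I+E$. The terms without $E$ sum to $\frac16\langle[{\cal E}_I,{\cal E}_J],{\cal E}_K\rangle A^IA^JA^K=0$. The terms linear in $E$ combine through the covector part of the bracket, leaving
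$$
d{\cal L}=F^Kf_{K\mu}E^\mu-A^I\partial_\nu f_{I\mu}E^\nu E^\mu .
$$
Equations (8) say that $E_3=F_{3\alpha}=0$. Therefore
$$
\delta{\cal L}=-\sigma^I\,df_I(E_1,E_2)+\text{total derivatives}. \tag{9}
$$
For the frame (5), every term of $df_I$ contains some $e^\alpha$, while $E_\alpha$ has no harmonic part. So the action (3) is gauge invariant for any $m$.

**3. Potentials from the target geometry.** We start from the $(1,1)$ action
$$
S_{(1,1)}=\int d^2x\,d^2\vartheta\;(g+B)_{\mu\nu}D_+\Phi^\mu D_-\Phi^\nu \tag{10}
$$
on a smooth Riemannian target ${\cal M}$. The $(4,4)$ conditions [1,2] require two triples of anticommuting, integrable, orthogonal complex structures $I^A_\pm$. They are parallel for $\nabla^\pm=\nabla\pm\frac12g^{-1}H$, where $H=dB$. We take each triple to obey the quaternion algebra. This can always be arranged without changing (10), by replacing $I^3$ with $I^1I^2$.

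The complexified tangent space factorizes in two ways, $T=\mathbb C^2\otimes S_+=\mathbb C^2\otimes S_-$, with $I^A_\pm$ acting on the respective $\mathbb C^2$. The left supersymmetries act on the lowest component of $\Phi$ by
$$
\delta\Phi=(\varepsilon\otimes1)\,D_+\Phi , \tag{11}
$$
where $\varepsilon^i{}_{\underline i}$ is a $2\times2$ matrix of parameters. The right ones act similarly. The $(0,1)$ spaces of $I_+(u)$ and $I_-(v)$ are
$$
\ell_+(u)=u^1\otimes S_+,\qquad \ell_-(v)=v^1\otimes S_- ,
$$
and $k=\dim(\ell_+\cap\ell_-)$ at $p$.

A *vacuum* of (3) is a solution independent of $x$ and $\theta$. We say that (3) *describes* the model near $p$ if it has a vacuum with two properties. First, no nonzero gauge parameter fixes it, so that there are no genuine $2D$ gauge fields. Second, removing the gauge and auxiliary fields around it turns (3) into (10) near $\Phi=p$, and turns the manifest supersymmetry into (11).

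The geometric data are automatically real-analytic. Indeed, $(g,I^1_+)$ is pluriclosed, and its Bismut connection $\nabla^+$ has holonomy in $Sp(n)$, hence zero Ricci form. By Lemma 2.1 of [21], the $(1,1)$ part of this form in holomorphic coordinates is $-g^{i\bar j}\partial_i\partial_{\bar j}g_{k\bar l}$ plus terms quadratic in $\partial g$. So $g$ solves an analytic elliptic system and is analytic [22]. Then $H$, $\nabla^\pm$ and the parallel tensors $I^A_\pm$ are analytic as well. We choose an analytic $B$ and analytic coordinates $X^\mu$ centred at $p$, and continue everything to small complex $X$.

For each $y$ the pair $I_+(u),I_-(v)$ defines a $(2,2)$ geometry. Gualtieri's theorem [18] states that
$$
L=\big\{\big(V_++V_-,\ (B+g)(V_+,\cdot)+(B-g)(V_-,\cdot)\big)\ :\ V_\pm\in\ell_\pm\big\} \tag{12}
$$
is then a Dirac structure. It has a frame linear in $u^1$ or in $v^1$, and this frame is annihilated by $\partial_\alpha$. Hence $\mathbb L_{\cal M}=L\oplus\mathrm{span}(\partial_1,\partial_2)$ is a Dirac structure on the space of $(X,y)$. We denote its Lagrangian (6) by ${\cal L}_{\cal M}$.

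This Lagrangian is not itself a good action. Its variation with respect to $A_\alpha$ is
$$
\delta_A{\cal L}_{\cal M}=\delta\xi_1(E_2)-\delta\xi_2(E_1), \tag{13}
$$
which gives $E_\alpha=0$ only where the projection $L\to T^*$ is invertible. This cannot hold on all of $Q$, because $L\cong{\cal O}(-1,0)^{2n}\oplus{\cal O}(0,-1)^{2n}$ is nontrivial.

We therefore pass to a slice. Choose real harmonic functions $j^\mu_M(y)$ and $\beta_{MN}(y)=-\beta_{NM}(y)$, with charges that make
$$
X^\mu=j^\mu_M(y)\,q^M,\qquad b=\tfrac12\,d\big(\beta_{MN}(y)\,q^Mdq^N\big) \tag{14}
$$
neutral. For $w\in{\cal N}$ and $(V,\xi)\in L$ at $X=jq$, define a square matrix of size $4n+r$ by
$$
\Lambda(w,V,\xi)=(V-jw,\ \ j^*\xi+i_w\beta)\ \in\ T\oplus{\cal N}^*. \tag{15}
$$
In Section 4 we show that, under (1), $j$ and $\beta$ can be chosen so that *$\Lambda$ is invertible at $q=0$ for all $y$*. Since $Q$ is compact, it is then invertible for all small $q$.

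Let $\varphi(q,y)=(jq,y)$. Consider the pairs $(w,A)$, with $w\in{\cal T}$ and $A=(V,\xi)\in\mathbb L_{\cal M}$, such that $\varphi_*w=V$. Since $\Lambda$ is onto, they form a vector bundle, and $(w,A)\mapsto(w,\varphi^*\xi)$ embeds it as a maximal isotropic subbundle. By isotropy the terms with $dA^I$ cancel in the bracket, which becomes
$$
[(w,A),(w',A')]=\big([w,w'],\ (wA'^K-w'A^K+C^K_{IJ}A^IA'^J)\,{\cal E}_K\big). \tag{16}
$$
So this subbundle is a Dirac structure. As $db=0$, the subbundle
$$
\mathbb L=\{(w,\ \varphi^*\xi+i_wb)\}
$$
is also a Dirac structure, with the same bracket (16).

Invertibility of $\Lambda$ says that $\mathbb L$ is complementary to the span of $\partial_M,e^\alpha$. Hence it has a frame (5), and its potentials obey (4). To write them down, put $\gamma_{\alpha N}=\frac12q^M\partial_\alpha\beta_{MN}$. Comparison with (5) gives
$$
\begin{aligned}
&\Lambda^{-1}(0,\ dq^M)=(\pi^{MN}\partial_N,\ \dots),\\
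&\Lambda^{-1}\big((\partial_\alpha j)q,\ -\gamma_\alpha\big)=(h^M_\alpha\partial_M,\ \hat V_\alpha,\ \hat\xi_\alpha),\\
&h=\hat\xi_1\big((\partial_2j)q\big)-\gamma_{2M}h_1^M .
\end{aligned} \tag{17}
$$
These potentials are real, and $q=a_\alpha=0$ is a vacuum.

Each configuration $(q,a)$ of (3) determines a configuration $(X=jq,A)$ of $\mathbb L_{\cal M}$. From (6),
$$
{\cal L}={\cal L}_{\cal M}+b(D_1Z,D_2Z)-b(E_1,E_2),\qquad Z=(q,y), \tag{18}
$$
and the middle term is a total derivative. By (16), flat configurations $(q,a)$ are the same thing as superfields $q$ together with flat configurations $(X,A)$ that satisfy $X=jq$.

**4. Choice of the slice.** Here everything is evaluated at $p$. Put $W=\ell_++\ell_-$, a subspace of codimension $k$ in $T$. Since $L$ is maximal isotropic, there is a two-form $\varpi$ on $W$ such that
$$
L=\{(V,\xi)\ :\ V\in W,\ \ \xi|_W=i_V\varpi\}.
$$
For a matrix $j$ with any number of columns, let $\kappa$ be the codimension of $W+\mathrm{im}\,j$. Let $\nu$ be the nullity of $\beta+j^*\varpi$ on $U=j^{-1}(W)$. A vector $w$ extends to an element of $\ker\Lambda$ exactly when it is a null vector of this form. The covector $\xi$ is then fixed up to the annihilator of $W+\mathrm{im}\,j$. Therefore
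$$
\dim\ker\Lambda=\kappa+\nu. \tag{19}
$$

Suppose first that $k=r$ on all of $Q$. Then ${\cal C}=T/W$ is a holomorphic bundle of rank $r$, and $\ell_+\cap\ell_-=W^\perp\cong{\cal C}^*$. The exact sequence
$$
0\to{\cal C}^*\to\ell_+\oplus\ell_-\to T\to{\cal C}\to0
$$
gives $c_1({\cal C})=(n,n)$. The bundle ${\cal C}$ is a quotient of $T/\ell_+={\cal O}(1,0)^{2n}$. On each $u$-sphere it is therefore a sum of $r\ge n$ line bundles of positive degree, with total degree $n$. So $r=n$ and all these degrees equal one. The same holds on each $v$-sphere, whence ${\cal C}(-1,-1)$ is trivial. Take for $j_M$ real smooth lifts of a real basis of its holomorphic sections, and set $\beta=0$. Then $\kappa=0$ and $U=0$, so $\Lambda$ is invertible.

In all other cases the even number $d=r-k\geq0$ vanishes only on a proper algebraic subset of $Q$. We choose the data with indices $M,N<r$ in general position, and then solve a linear equation for the rest.

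With $r-1$ columns one has $\dim U=d-1+\kappa$, so $\kappa+\nu$ is odd. At fixed $y$, the matrices $j$ with a given $\kappa$ have complex codimension $\kappa(d-1+\kappa)$. At fixed $j$, the matrices $\beta$ with a given $\nu$ have codimension $\nu(\nu-1)/2$. The data with $\kappa+\nu\ge3$ thus fall into three classes:

- $\kappa=0$ and $\nu\ge3$, of codimension at least 3;
- $\kappa=1$ and $\nu\ge2$, which needs $d\ge2$, of codimension at least $d+1\ge3$;
- $\kappa\ge2$, of codimension at least $2(d+1)$.

The last bound is below 3 only for $d=0$, and that condition costs one more complex codimension in $Q$. So, with $y$ included, these data form a closed semialgebraic set of real codimension at least 6. Since $\tau$ has no fixed points, real data are sections of a vector bundle over the four-manifold $Q/\tau$. A generic section misses this set. We may therefore assume that $\kappa+\nu=1$ everywhere.

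At each $y$ separately, the remaining entries $(j_r,\beta_{rM})$ can now make $\Lambda$ invertible. If $\kappa=1$, take $j_r$ outside $W+\mathrm{im}\,j$. If $\nu=1$, take $j_r=0$ and let $\beta_{rM}$ be nonzero on the null vector.

To do this globally, use the pure spinor of $L$. It is the form
$$
\psi=\chi_1\wedge\dots\wedge\chi_k\wedge e^{-\varpi},
$$
defined up to scale, where the $\chi$'s span the annihilator of $W$. These spinors form a holomorphic line bundle on $Q$, also across the jumps of $k$. Its square is $\det L\otimes\det T^*\cong{\cal O}(-2n,-2n)$ [18]. Hence $\psi$ can be normalized to a nowhere vanishing polynomial of charge $(n,n)$ in $u^1,v^1$. This polynomial is unique up to a constant, which we choose so that it is real. Define $\Delta$ by
$$
\big(e^{-\beta}\wedge j^*\psi\big)_{\rm top}=\Delta\ dq^1\wedge\dots\wedge dq^r. \tag{20}
$$
Then $\Delta\ne0$ exactly when $\kappa=\nu=0$, that is, when $\Lambda$ is invertible.

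The charges of the $q^M$ add up to $(n,n)$, so *$\Delta$ is neutral*. It is linear and homogeneous in $(j_r,\beta_{rM})$, and we have just seen that this linear function is nonzero at every $y$. The equation $\Delta=1$ therefore has local smooth solutions, which we glue by a partition of unity. Averaging the result with its conjugate gives a real solution. This completes the construction of the potentials (17).

**5. Elimination of the auxiliary fields.** We now show that (3), with the potentials (17), describes the model (10). Identify underlined and ordinary doublet indices, and put
$$
\vartheta^+=\theta^{1,0\,i}u^{-1}_i,\quad \eta=\theta^{1,0\,i}u^{1}_i,\qquad
\vartheta^-=\theta^{0,1\,a}v^{-1}_a,\quad \eta'=\theta^{0,1\,a}v^{1}_a .
$$
Then $\theta^{1,0\,i}\theta^{1,0}_i=2\eta\vartheta^+$, and (2) becomes
$$
D_1=\partial_1+\eta D_+,\qquad D_2=\partial_2+\eta'D_-,\qquad D_\pm=\frac{\partial}{\partial\vartheta^\pm}+2i\vartheta^\pm\partial_{\pm\pm}. \tag{21}
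$$
The measure is a constant times $d^2x\,d^2\vartheta\,d\eta\,d\eta'\,du\,dv$. We normalize it so that the $\eta,\eta'$ integral of $(\eta\lambda)(\eta'\lambda')$ is $\lambda\lambda'$ for odd $\lambda,\lambda'$.

Expand all superfields in $\eta$ and $\eta'$. Their $\eta\eta'$ components enter $S$ as Lagrange multipliers for the lowest components of the field equations. Varying the $\eta$ and $\eta'$ components gives the $\eta'$ and $\eta$ components of these equations. So *the auxiliary field equations are the flatness conditions modulo $\eta\eta'$*.

We first solve them for $\mathbb L_{\cal M}$. On the first factor of $\mathbb C^2\otimes S_+$ define the matrices
$$
\Pi=u^{1\,k}u^{-1}_l,\qquad \Pi^{\pm2}=u^{\pm1\,k}u^{\pm1}_l .
$$
Here $\Pi$ projects onto $\ell_+(u)$, and
$$
\partial_1\Pi^{-2}=2\Pi-1,\qquad \partial_1\Pi=\Pi^{+2},\qquad \int du\ 2\Pi=1 . \tag{22}
$$
Primes will denote the same matrices built from $v$ on $\mathbb C^2\otimes S_-$. For an arbitrary, off-shell, $(1,1)$ superfield $\Phi$ set
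$$
\begin{gathered}
X=\Phi+\eta\,\Pi^{-2}D_+\Phi+\eta'\,\Pi'^{-2}D_-\Phi,\\
V_1=2\eta\,\Pi D_+\Phi\in\ell_+,\qquad V_2=2\eta'\,\Pi'D_-\Phi\in\ell_- .
\end{gathered} \tag{23}
$$
We have omitted the harmonic parts $\partial_\alpha$ of $V_\alpha$. The covectors $\xi_\alpha$ are given by (12), with $V_1$ regarded as $V_+$ and $V_2$ as $V_-$.

By (21) and (22), $E_\alpha=O(\eta\eta')$. Also $F=O(\eta\eta')$, because to first order $A_1$ does not depend on $v$ and $A_2$ does not depend on $u$. Since $\xi_\alpha$ vanishes at $\eta=\eta'=0$, we may replace $D_\alpha X$ by $V_\alpha$ in (6). Using isotropy, we get
$$
{\cal L}_{\cal M}=\xi_1(V_2)=(g+B)\big(2\eta\,\Pi D_+\Phi,\ 2\eta'\,\Pi'D_-\Phi\big). \tag{24}
$$
By (22), *the integral of (24) is exactly the action (10)*.

Next we move (23) into the slice. For $Y\in T$ let $(q(Y),\sigma(Y))=\Lambda^{-1}|_{q=0}\,(-Y,0)$. We require the unit-time flow (8) with parameter $\sigma(Y)$ to carry $X$ to $jq(Y)$. This equation reads $X-Y+\text{higher orders}=0$. For small $X$ it has a unique small solution $Y(X,y)$, uniformly on $Q$.

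The transformed configuration is still flat modulo $\eta\eta'$. By the last remark of Section 3, it defines a solution $(q,a)[\Phi]$ of the auxiliary equations of (3). The terms quadratic in $E$ in (9) and (18) vanish, since $(\eta\eta')^2=0$. By (13), the undetermined $\eta\eta'$ component of $A_\alpha$ does not contribute. Hence
$$
S\big[(q,a)[\Phi]\big]=S_{(1,1)}[\Phi]. \tag{25}
$$

It remains to show that, up to gauge, there are no other solutions near the vacuum. Linearize the lowest components of the gauge transformations, of the field equations and of their Noether identities. This gives a complex ${\cal A}$ on $Q$, in degrees $-1,0,1,2$:
$$
\begin{aligned}
\sigma&\mapsto(q,\ a_\alpha)=(\sigma\pi,\ {\cal D}_\alpha\sigma),\\
(q,a_\alpha)&\mapsto(E_\alpha,\ F)=({\cal D}_\alpha q-a_\alpha\pi,\ \ {\cal D}_1a_2-{\cal D}_2a_1+h''q),\\
(E_\alpha,F)&\mapsto{\cal D}_1E_2-{\cal D}_2E_1+F\pi .
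\end{aligned} \tag{26}
$$
Here ${\cal D}_\alpha$ is $\partial_\alpha$ plus a matrix, acting dually on ${\cal N}$ and ${\cal N}^*$, and $h''$ is a symmetric matrix. The complex has this form at any vacuum of any action (3), (4). It has the Dolbeault symbol and so is elliptic. Let ${\cal A}(l,l')$ be the same complex with all charges shifted by $(l,l')$. Integration by parts gives the duality
$$
H^i\big({\cal A}(-l,-l')\big)^*\cong H^{1-i}\big({\cal A}(l-2,l'-2)\big). \tag{27}
$$

For the potentials (17), the bracket-preserving map $\mathbb L\to\mathbb L_{\cal M}$ induces a map from ${\cal A}$ to the Dolbeault complex of $L\to T$. This map is linear over functions on $Q$ and does not lower the form degree. Its degree-preserving part sends $({\cal N}^*\xrightarrow{\pi}{\cal N})$ to $(L\to T)$. At each $y$ it is an isomorphism on kernels and on cokernels, because
$$
{\cal N}^*\cong\{(w,V,\xi):V=jw\},\qquad W+\mathrm{im}\,j=T .
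$$
Filtering by form degree, we see that the two complexes have the same cohomology, for every shift of charges.

Cancelling $\ell_-$ or $\ell_+$ reduces $L\to T$ to either of
$$
{\cal O}(-1,0)^{2n}\to{\cal O}(0,1)^{2n},\qquad {\cal O}(0,-1)^{2n}\to{\cal O}(1,0)^{2n}.
$$
A line bundle with one charge equal to $-1$ has no cohomology. Consequently
$$
H^\bullet({\cal A})=H^0({\cal A})=T,\qquad H^\bullet({\cal A}(-2,0))=H^\bullet({\cal A}(0,-2))=0. \tag{28}
$$

Now apply the standard Kuranishi argument. Since $H^{-1}({\cal A})=0$, the implicit function theorem brings any small lowest components to the gauge orthogonal to the image of the first map in (26). The small solutions in this gauge lie on a manifold parametrized by their projection to $H^0({\cal A})=T$. On our family this projection is $\Phi+O(\Phi^2)$, so the family fills that manifold.

The $\eta$ and $\eta'$ components obey linear equations governed by ${\cal A}(-2,0)$ and ${\cal A}(0,-2)$. These complexes remain acyclic near the vacuum. So these components, too, are unique up to gauge.

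Finally, by (27) and (28), the only cohomology of ${\cal A}(-2,-2)$ is $T^*$, in degree one. The Lagrange multipliers therefore exist exactly when $S$ is stationary along our family, that is, when $\Phi$ obeys the field equations of (10). They are then unique up to gauge.

We still have to identify the supersymmetries. The left ones act by
$$
\delta\theta^{1,0\,\underline i}=\varepsilon^{i\underline i}u^1_i,\qquad \delta x^{++}=2i\varepsilon^{i\underline i}u_i^{-1}\theta^{1,0}_{\underline i}.
$$
The singlet part of $\varepsilon$ is the manifest supersymmetry of (10). For the triplet part put $\varepsilon^{\pm2}=\varepsilon^{ij}u^{\pm1}_iu^{\pm1}_j$ and $\varepsilon^0=\varepsilon^{ij}u^1_iu^{-1}_j$. At $\eta=0$ it acts as $\varepsilon^0D_++\varepsilon^{+2}\partial_\eta$. As a matrix,
$$
\varepsilon=\varepsilon^{+2}\Pi^{-2}+\varepsilon^{-2}\Pi^{+2}-\varepsilon^0(2\Pi-1).
$$
So the lowest components of (23) vary by
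$$
\delta X=\varepsilon D_+\Phi+\sigma,\qquad \delta V_\alpha=\partial_\alpha\sigma,\qquad
\sigma=(2\varepsilon^0\Pi-\varepsilon^{-2}\Pi^{+2})D_+\Phi\in\ell_+ .
$$
Up to a gauge transformation this is (11). The right sector is treated in the same way. Thus condition (1) is sufficient.

**6. The bound on the number of superfields.** Suppose that some action (3), (4), not necessarily of the form (17), describes the model near $p$. Let ${\cal A}$ be the complex (26) at its vacuum. Only the linearized theory will be used. The components of degree $l$ in $\theta^{1,0}$ and $l'$ in $\theta^{0,1}$ belong to ${\cal A}(-l,-l')$.

No gauge parameter fixes the vacuum, so $H^{-1}({\cal A})=0$. Multiplication by a nonzero polynomial in $u^1,v^1$ is injective, so $H^{-1}({\cal A}(-l,-l'))=0$ for all $l,l'\ge0$. By (27), $H^2({\cal A}(-l,-l'))$ then vanishes for $0\le l,l'\le2$.

Next take $l,l'\in\{1,2\}$ and a cocycle of degree zero in ${\cal A}(-l,-l')$. Multiply it by a $\theta$ monomial of the corresponding degree and by any function of $x$ with compact support. The result solves the linearized equations, since the $\theta$ terms in (2) annihilate the monomial. The linearized model (10) has no nonzero solutions of compact support, so this solution is pure gauge. The lower $\theta$ components of the gauge parameter vanish because $H^{-1}=0$, and so the cocycle is exact.

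Thus $H^0({\cal A}(-l,-l'))=0$ for $l,l'\in\{1,2\}$. By (27), $H^1({\cal A}(-l,-l'))=0$ for $l,l'\in\{0,1\}$. It follows that ${\cal A}(-1,-1)$ is acyclic, while ${\cal A}$, ${\cal A}(-1,0)$ and ${\cal A}(0,-1)$ have cohomology only in degree zero.

Because the gauge action is free, translation-invariant gauge classes have $x$-independent representatives. Comparing Lorentz weights, we identify $H^0({\cal A})$ with the space $T$ of constant bosons. Likewise $H^0({\cal A}(-1,0))\otimes\mathbb C^2$ is the space of constant left fermions. A supersymmetry with parameter $c^i\varepsilon^{\underline i}$ sends these fermions to bosons through multiplication by $c^iu^1_i$. By (11), its image is $\ell_+(u)$, where $u$ is the zero of $c^iu_i^1$. The same holds on the right, with a linear form $c'^av^1_a$.

We now restrict ${\cal A}$ to the common zero $y=(u,v)$ of these two forms. The complex (26) is a flat $\bar\partial$-superconnection. By Block's theorem [23], it is locally isomorphic to the Dolbeault complex of a holomorphic complex of bundles, whose terms and differential are here ${\cal N}^*\xrightarrow{\pi}{\cal N}$. Its fibre at $y$ is therefore computed by the Koszul complex of the two forms,
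$$
{\cal A}(-1,-1)\to{\cal A}(-1,0)\oplus{\cal A}(0,-1)\to{\cal A}.
$$
With the vanishing just established, this gives the exact sequence
$$
0\to\ker\pi(y)\to H^0({\cal A}(-1,0))\oplus H^0({\cal A}(0,-1))\to T\to\mathrm{coker}\,\pi(y)\to0,
$$
where $\pi$ is evaluated on the vacuum. The image of the middle map is $\ell_+(u)+\ell_-(v)$, which has codimension $k$. Hence
$$
\mathrm{rank}\,\pi(u,v)=n+m-k(u,v). \tag{29}
$$
The rank of an antisymmetric matrix is even and non-negative, so condition (1) is necessary.

One cannot evade (1) by changing the number of charged superfields. Each $q^{1,1}$ contributes 4 to the index of ${\cal A}$, each $q^{0,0}$ contributes 0, and the index equals $\dim T=4n$.

Relation (29) also makes exact the link between $\pi$ and non-commutativity that was suggested in [12]. The kernel of $[I_+,I_-]$ is $\ker(I_+-I_-)\oplus\ker(I_++I_-)$. Writing $\bar v$ for the antipode of $v$, we obtain
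$$
\mathrm{rank}\,[I_+(u),I_-(v)]=2\,\mathrm{rank}\,\pi(u,v)+2\,\mathrm{rank}\,\pi(u,\bar v)-4m. \tag{30}
$$
In particular, for $m=0$ the two quaternionic structures commute at $p$ if and only if $\pi$ vanishes on the vacuum.

**7. Hyper-Kähler and SU(3) models.** For a hyper-Kähler target with $I^A_+=I^A_-$, one has $k=2n$ at $u=v$. The minimal value is thus $m=n$, so the general bound $m\le n$ cannot be improved. One may take $B=\beta=0$ and
$$
X=\sum_{M=1}^n\big(q^{0,0\,M}+q^{1,1\,M}\,u^{-1}_iv^{-1}_jI^{ij}\big)\,\mathsf e_M ,
$$
where $I^{ij}$ is the triplet of complex structures and $\mathsf e_M$ is a quaternionic orthonormal basis at $p$. Indeed, $\Delta$ is then a nonzero constant times $\prod_M\|u^1_iv^1_jI^{ij}\mathsf e_M\|^2$, which never vanishes.

Neutral superfields can be unavoidable with torsion as well. Take the product of the $SU(2)\times U(1)$ WZNW model with an eight-manifold of holonomy $Sp(2)$. Any parallel triple restricts on the second factor to the hyper-Kähler one, up to a rotation. So $k\ge4$ for some $u,v$, while $n=3$. The action of [12] does not describe this model for any choice of the two quaternionic structures.

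Finally, consider the $SU(3)$ WZNW model, for which $n=2$. Let $I_+$ and $I_-$ be the left and right translates of one quaternionic structure $I(u)$ on the Lie algebra [6,24]. They induce the same orientation, so $k\in\{0,2,4\}$. The value 4 occurs at a group element $p$ only if
$$
\mathrm{Ad}_p\,I(u)\,\mathrm{Ad}_p^{-1}=I(v). \tag{31}
$$
The structures $I(u)$ are permuted transitively by an $SU(2)$ subgroup. The holomorphic subalgebra of each consists of a line in a Cartan subalgebra and the positive root spaces. An element preserving it preserves its nilpotent part, so the stabilizer of $I(u)$ is a maximal torus. This torus lies in the subgroup $U(2)$ that contains the above $SU(2)$. Hence (31) has a solution exactly when $p\in U(2)$.

We conclude that *near every point of $SU(3)\setminus U(2)$ the model is described by the action of [12] with two superfields $q^{1,1}$*. Near a point of $U(2)$, two neutral superfields are necessary and sufficient.

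**8. Conclusion.** We have shown that every $(4,4)$ sigma model with a Riemannian target is, locally, a Poisson gauge theory in $SU(2)\times SU(2)$ harmonic superspace, with all eight supersymmetries realized linearly and off shell. The constraints on its potentials express the integrability of a Dirac structure, and (17) gives a solution for each target. The number of superfields required depends only on the relative position of the two quaternionic structures at one point.

These results are classical and local on the target. The potentials are constructed from a given geometry, and we have not expressed them through unconstrained prepotentials. Doing so would turn (3) into a method for generating new metrics. It also remains to find how the local actions are glued together on a compact target such as $SU(3)$.
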